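\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}
\usepackage{geometry}

\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\renewcommand{\H}{\mathscr{H}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\Kan}{\mathscr{K}\mathrm{an}}
\newcommand{\set}{\mathscr{S}\mathrm{et}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
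\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Elementary Axioms for the Homotopy Theory of Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give finitely many first-order axioms for a category enriched in groupoids and prove that their models are exactly the homotopy $2$-categories of Kan complexes in models of Lawvere's elementary theory of the category of sets. No underlying model category or $(\infty,1)$-category is assumed. The higher coherences are instead constructed from the axioms.

It follows that the classical homotopy theory of spaces is the only locally small model with small coproducts, and that every non-standard model of spaces comes from a non-standard model of sets. We also prove that the ordinary homotopy categories of these models are axiomatized by a single sentence in the language of categories.
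\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Models of Sets and Models of Spaces}
Lawvere described the category of sets by finitely many first-order axioms, now known as ETCS \cite{Law64}. Two theorems justify his description. The models of ETCS correspond to the models of a traditional set theory \cite{Osi74}, and the only locally small model with small coproducts is the category of sets itself \cite{Law64}.

The search for a similar description of homotopy theory has led to \emph{elementary $(\infty,1)$-toposes} \cite{Joy14,Ras18}. Rasekh constructed non-presentable examples by means of filter quotients, and proposed the ultra products $\prod_\Phi\Kan$ as \emph{non-standard models of spaces} \cite[Section 5]{Ras21}. He later showed that they model homotopy type theory \cite{Ras25}. These examples raise three questions.
\begin{enumerate}
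\item Can the homotopy theory of spaces be described by finitely many first-order axioms?
\item What are the models? Can a model contain homotopy theory that does not come from its sets?
\item In what sense is $\prod_\Phi\Kan$ generated by its final object, as asked in \cite{Ras21}?
\end{enumerate}

\subsection{The Problem of Coherence}
The standard characterizations of spaces begin with a structure that already encodes coherences of every dimension. Spaces form the free cocomplete $(\infty,1)$-category on a point \cite{Lur09}, and they have a similar universal property among derivators \cite{Hel88,Cis08}. The axioms of an elementary $(\infty,1)$-topos are likewise imposed on an $(\infty,1)$-category. Homotopy type theory produces coherences one at a time from its rules, and treating all of them at once is a problem in its own right; see \cite{Abe26} for a recent solution using an axiom that contradicts excluded middle.

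A finite first-order theory in the manner of Lawvere should only mention cells up to some fixed dimension. There are good reasons to doubt that this can suffice.
\begin{enumerate}
\item {\bf Existence:} The low-dimensional shadow of a homotopy theory can be imitated. For example, some triangulated categories have no model \cite{MSS07}. Rigidity theorems such as Schwede's \cite{Sch07} assume that a model is given, whereas Margolis' uniqueness conjecture \cite{Mar83} concerns the stable problem without this assumption.
\item {\bf Uniqueness:} Different homotopy theories can have the same homotopy $2$-category. This happens in chromatic homotopy theory at large primes \cite{Pst21}, a phenomenon also visible in ultra products \cite{BSS20}.
\end{enumerate}
On the other hand, much can be expressed with maps and homotopy classes of homotopies alone. This includes homotopy pullbacks, homotopy pushouts and the cube theorems \cite{Mat76}, the basic tools of axiomatic homotopy theory \cite{Bau89,NRS21}. Moreover, Arlin and Christensen showed that the spheres detect equivalences in the homotopy $2$-category of spaces, although no set of objects detects isomorphisms in the homotopy category \cite{AC23}. For the $2$-category of small categories, which has no cells above dimension two, an elementary theory was given by Hughes and Miranda \cite{HM24}.

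\subsection{Coherence from Groups}
We show that two dimensions suffice for spaces. The main task is to realize simplicial sets functorially in a $2$-category whose pushouts have only a weak universal property. Gluing simplices directly does not work, as it requires the higher homotopies that we do not have.

Diagrams of groupoids, however, need no such homotopies. By the theorem of Kan and Thurston \cite{KT76}, every connected space is the plus construction of the classifying space of a group. The map to a plus construction is an epimorphism, so the plus construction inherits its functoriality from the groups. We carry out this construction using only the axioms. Our groupoids follow the inductive scheme of Maunder \cite{Mau81}, with an embedding due to Baumslag, Dyer and Heller \cite{BDH80}, and we pass from simplicial sets to complexes by a variant of Segal's unravelling \cite{Seg68}. Descent then shows that the realization has the correct homotopy groups.

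\subsection{Main Results}
We call a category enriched in groupoids a \emph{model of spaces} if it satisfies seven first-order axioms (\cref{def:model}). They ask for finite homotopy limits and colimits, function spaces, descent, well-pointedness, ETCS for the discrete objects, classifying objects of groupoids, and Whitehead's principle. Our main result classifies these models.

\begin{thm}[\cref{prop:sound}, \cref{thm:main}]
For every model $\M$ of ETCS, the homotopy $2$-category $\Kan(\M)$ of Kan complexes in $\M$ is a model of spaces. Conversely, every model of spaces $\K$ is biequivalent to $\Kan(\M)$, where $\M$ is the category of discrete objects of $\K$.
\end{thm}

This gives homotopical versions of both theorems about ETCS.

\begin{thm}
\leavevmode
\begin{enumerate}
\item (\cref{cor:complete}) A sentence invariant under biequivalence follows from the seven axioms if and only if ETCS proves it for Kan complexes.
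\item (\cref{cor:categorical}) Up to biequivalence, the classical homotopy $2$-category of spaces is the only locally small model of spaces with small coproducts.
\end{enumerate}
\end{thm}

The ultra products of \cite{Ras21} give the models attached to ultrapowers of $\set$, and we determine how they are generated by the final object in \cref{ex:ultra}. Finally, at the cost of less natural axioms, we can dispense with homotopies altogether.

\begin{thm}[\cref{thm:bare}]
There is a first-order sentence in the language of categories whose models are exactly the categories equivalent to $\Ho\,\Kan(\M)$ for some model $\M$ of ETCS.
\end{thm}

\subsection{Outline}
\cref{sec:review} collects the concepts we need, and \cref{sec:models} introduces the axioms. In \cref{sec:real} we construct the realization of simplicial sets in a model, and in \cref{sec:class} we prove that it is a biequivalence. \cref{sec:appl} contains the consequences and \cref{sec:future} some further questions.

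\subsection{Background and Notation}
We assume the basic homotopy theory of simplicial sets \cite{GJ99}, the bicategorical Yoneda lemma, and some topos theory \cite{Joh02}. We write $\Pi X$ for the fundamental groupoid of a simplicial set and $\F$ for the free group of rank two. Unless we say ``strict'', limits and colimits of groupoids are meant in the bicategorical sense.

\section{Review of Concepts}\label{sec:review}

\subsection{Track Categories}
A \emph{track category} $\K$ is a category enriched in groupoids. Its $1$-cells are called \emph{maps} and its $2$-cells \emph{tracks}. We write $\K(X,Y)$ for the groupoid of maps, $[X,Y]$ for its set of components, and $\Ho\,\K$ for the resulting category. An \emph{equivalence} is a map that is invertible in $\Ho\,\K$. A square always comes with a track, and a cube is \emph{commutative} if the two tracks obtained by pasting three of its faces agree.

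Final objects $1$, initial objects $0$, products and exponentials are defined by equivalences of groupoids. Homotopy pullbacks have a weaker property. Adapting the terminology of \cite{RV15}, we call a functor of groupoids \emph{smothering} if it is full and essentially surjective. Such functors are bijective on components, and they are closed under composition and pullback.

\begin{definition}
A square with vertices $P,X_1,X_2,X$ is a \emph{pullback} if for every object $U$ the functor
\[\K(U,P)\to\K(U,X_1)\times_{\K(U,X)}\K(U,X_2)\]
to the groupoid of cones is smothering. \emph{Pushouts} are defined dually.
\end{definition}

A \emph{point} of $X$ is a map $1\to X$, and a \emph{fiber} is a pullback along a point. An object is \emph{contractible} if it is equivalent to $1$. A map is \emph{null} if it is isomorphic to a constant map, that is, to one that factors through $1$. The \emph{suspension} $\Sigma X$ is the pushout of $1\leftarrow X\to1$. A \emph{loop object} $\Omega_yY$ is the pullback of a point $y$ along itself.

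\begin{lemma}\label{lem:basic}
Let $\K$ be a Cartesian closed track category with pullbacks and pushouts.
\begin{enumerate}
\item If $P$ is a pullback, then $[U,P]$ is the set of isomorphism classes of cones with vertex $U$. Hence an equivalence of cospans induces an equivalence of pullbacks, and pullbacks of equivalences are equivalences. The dual statements hold for pushouts.
\item Given two adjacent squares of which the right one is a pullback, the left one is a pullback if and only if their composite is.
\item A square with final vertex $X$ and a map $X'\to X$ extend to a commutative cube whose four vertical faces are pullbacks.
\item The functor $(-)^U$ preserves pullbacks, and $Y^{(-)}$ takes pushouts to pullbacks. In particular, if $L$ is a loop object then so is $L^U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition and the Yoneda lemma in $\Ho\,\K$. In (2), one direction holds because smothering functors are closed under pullback and composition. The other follows by comparing the left square with an actual pullback and using (1).

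For (3), let the square have vertices $X_0,X_1,X_2,X$. Form the pullbacks $X_j'=X_j\times_XX'$ for $j=1,2$, and $X_0'=X_0\times_{X_1}X_1'$. The maps from $X_0'$ to $X_2$ and $X'$ form a cone. This gives a map $X_0'\to X_2'$ and an isomorphism of cones, which is precisely a commutative cube. The last vertical face is a pullback by (2).

Part (4) follows from the equivalences $\K(V,Y^U)\simeq\K(V\times U,Y)\simeq\K(U,Y^V)$.
\end{proof}

\subsection{Elementary Set Theory}
A \emph{model of ETCS} is a non-degenerate well-pointed elementary topos with a natural number object $\N$ in which every epimorphism splits. In such a model we can argue as in ordinary set theory, provided that we avoid replacement and apply separation and induction only to bounded formulas. This suffices for the classical facts about simplicial sets and groupoids that we use.

\begin{definition}
Let $\M$ be a model of ETCS. The track category $\Kan(\M)$ has the Kan complexes in $\M$ as its objects. The groupoid of maps from $X$ to $Y$ consists of the elements of $\Pi(Y^X)$.
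\end{definition}

We will replace sequential colimits by pushouts. Let $X_0\to X_1\to\cdots$ be a sequence of injections with union $X$. Its \emph{telescope square} is the span
\[\coprod_{n\text{ even}}X_n\longleftarrow\coprod_nX_n\longrightarrow\coprod_{n\text{ odd}}X_n\]
together with the evident maps to $X$. Each leg sends $X_n$ to $X_n$ or $X_{n+1}$, whichever has the right parity. For simplicial sets this square is a homotopy pushout, and for groupoids it is a pushout.

\subsection{Amalgams}
An \emph{amalgam} is a pushout $G$ of two faithful functors of groupoids $G_1\leftarrow G_0\to G_2$. Note that a strict pushout along a functor that is injective on objects is a pushout. The following facts are the basis of Bass--Serre theory \cite[I.4, I.5]{Ser80}, \cite{Hig76}.

\begin{theorem}\label{thm:BS}
Let $G$ be an amalgam.
\begin{enumerate}
\item The functors $G_j\to G$ are faithful.
\item For an object $g$ of $G$, let $V_j$ be the set of components of the fiber of $G_j\to G$ over $g$. The graph with vertices $V_1\sqcup V_2$ and edges $V_0$ is a tree.
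\item Suppose that $G_0$ is a subgroupoid of $G_1$ and $G_2$. Then a non-empty composite of arrows between objects of $G_0$, taken alternately from $G_1\setminus G_0$ and $G_2\setminus G_0$, is not an identity.
\end{enumerate}
\end{theorem}

\section{Models of Spaces}\label{sec:models}
In this section we state the axioms. We then explain how to argue inside a model whose sets may be non-standard.

\subsection{The Axioms}
An object $I$ of a track category $\K$ is \emph{discrete} if there is at most one track between any two maps into $I$. Let $\M\subseteq\Ho\,\K$ be the full subcategory of discrete objects.

A \emph{family} is a map $X\to I$ with $I$ discrete, and its \emph{members} are its fibers $X_i$. The families over $I$ form a track category $\K_{/I}$, whose groupoids of maps are the full subgroupoids of $\K(X,Y)$ on the maps over $I$. A \emph{family of spheres} is a family $S\to\N$ such that $S_0$ is initial and $S_{n+1}\simeq\Sigma S_n$ for every point $n$ of $\N$.

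A groupoid $G$ in $\M$ and an object $J$ of $\M$ determine an ordinary groupoid $\M(J,G)$. A \emph{fundamental groupoid} of $Y$ is a groupoid $\Pi Y$ in $\M$ with equivalences $\M(J,\Pi Y)\simeq\K(J,Y)$, pseudonatural in $J$. If these exist, then $\Pi$ is a pseudofunctor by the Yoneda lemma. A \emph{classifying object} of $G$ is an object $BG$ with an equivalence $\Pi BG\to G$ such that $\K(Y,BG)\to\Fun(\Pi Y,G)$ is an equivalence for all $Y$.

\begin{definition}\label{def:model}
A track category $\K$ is a \emph{model of spaces} if it satisfies the following axioms.
\begin{itemize}
\item[(A1)] {\bf Limits and colimits:} There are a final object, an initial object, pullbacks and pushouts.
\item[(A2)] {\bf Function spaces:} For every discrete $I$, the track category $\K_{/I}$ is Cartesian closed.
\item[(A3)] {\bf Descent:} Consider a commutative cube whose bottom face is a pushout.
\begin{itemize}
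\item[(a)] If the four vertical faces are pullbacks, then the top face is a pushout.
\item[(b)] If the top face is a pushout and the two vertical faces containing the initial vertex are pullbacks, then so are the other two.
\end{itemize}
\item[(A4)] {\bf Well-pointedness:} A map whose fibers are all contractible is an equivalence.
\item[(A5)] {\bf Sets:} The category $\M$ is a model of ETCS.
\item[(A6)] {\bf Groupoids:} Every object has a fundamental groupoid, and every groupoid in $\M$ has a classifying object.
\item[(A7)] {\bf Whitehead's principle:} If $S$ is a family of spheres and every map $S_n\to X$ is null, for every $n$, then $X$ is contractible.
\end{itemize}
\end{definition}

\begin{remark}
Each axiom is a first-order sentence about objects, maps and tracks. For (A6), note that the pseudonatural equivalence amounts to a map from the objects of $\Pi Y$ to $Y$ and a track, defined on the arrows of $\Pi Y$, that respects composition.
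\end{remark}

\begin{proposition}\label{prop:sound}
For every model $\M$ of ETCS, $\Kan(\M)$ is a model of spaces, and its category of discrete objects is equivalent to $\M$.
\end{proposition}

\begin{proof}
For a strict pullback along a Kan fibration of Kan complexes, the functor $\Pi(X_1\times_XX_2)\to\Pi X_1\times_{\Pi X}\Pi X_2$ is smothering. Applying this to function complexes shows that the usual homotopy pullbacks and pushouts satisfy (A1). The discrete objects are the Kan complexes equivalent to sets, which gives (A5), and fiberwise function complexes give (A2). Axiom (A3) consists of Mather's cube theorems \cite[Theorems 18 and 25]{Mat76}. The usual fundamental groupoid and the nerve give (A6). In a family of spheres, $S_n$ is weakly equivalent to $\partial\Delta^n$ by induction, so (A4) and (A7) follow from Whitehead's theorem.
\end{proof}

From now until the end of \cref{sec:class}, $\K$ is a fixed track category satisfying (A1)--(A6). We will say when (A7) is used.

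\subsection{Families}
By (A6), $B$ is a pseudofunctor that is right biadjoint to $\Pi$. Hence it preserves products and pullbacks. For an object $I$ of $\M$, the object $BI$ is discrete with fundamental groupoid $I$, so $BI\simeq I$.

\begin{lemma}\label{lem:fam}
Let $X$ and $Y$ be families over $I$. There is a groupoid over $I$ in $\M$ whose groupoid of sections over any $J\to I$ is naturally equivalent to $\K_{/J}(J\times_IX,J\times_IY)$. In particular, for every object $Z$ we have
\[\K(X,Z)\simeq\prod_{i\in I}\K(X_i,Z),\]
where the product is formed in $\M$.
\end{lemma}

\begin{proof}
Take the fundamental groupoid of the exponential of $X$ and $Y$ in $\K_{/I}$. For the last statement, take $Y=Z\times I$.
\end{proof}

\begin{convention}\label{conv}
From now on, sets, groupoids and simplicial sets are those of $\M$, and words such as ``finite'' and ``sequence'' refer to $\N$ in $\M$. We regard $\K(X,Y)$ as the groupoid $\Pi(Y^X)$. By well-pointedness and choice in $\M$, a functor is full, faithful or essentially surjective if and only if it is so on elements.

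By \cref{lem:fam}, the maps and tracks between the members of given families form sets, and by the Yoneda lemma their compositions are functions. So a statement that quantifies only over such maps and tracks, and over elements of sets, defines a subset. We call such a statement \emph{bounded}. We apply induction and choice only to bounded statements.
\end{convention}

Being an equivalence and being null are bounded conditions. Pullbacks, exponentials and classifying objects of families are computed memberwise. The same holds for pushouts, by \cref{lem:basic}(3) and (A3a). Hence being a pullback or a pushout is also bounded, since it says that a comparison map is an equivalence.

\subsection{Points and Fibers}

\begin{lemma}\label{lem:points}
\leavevmode
\begin{enumerate}
\item An object is initial if and only if it has no points.
\item Every point of a pushout of $X_1\leftarrow X_0\to X_2$ is isomorphic to one that comes from $X_1$ or $X_2$.
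\item A map over $X$ that induces equivalences on all fibers is an equivalence.
\item Consider a square from $E'\to X'$ to $E\to X$. It is a pullback if, for every point of $X'$, its composite with the fiber square of $E'\to X'$ is a pullback.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $0$ had a point, then $0\simeq1$, and so every set would have exactly one element. If $X$ has no points, then (A4) applies vacuously to $0\to X$.

(2) Pull the square back along the point. By (A3a), $1$ is the pushout of the three fibers. If neither of the fibers of $X_1$ and $X_2$ had a point, all three would be initial, and so would $1$.

(3) By \cref{lem:basic}(2), every fiber of the map is a fiber of one of the induced maps. So (A4) applies.

(4) Apply (3) to the map $E'\to X'\times_XE$ over $X'$.
\end{proof}

\section{The Realization of Simplicial Sets}\label{sec:real}
The goal of this section is to construct a pseudofunctor $F$ from simplicial sets to $\K$ that inverts weak equivalences and preserves homotopy pushouts. We first produce one acyclic group. We then use it to build acyclic models of the simplices, and finally we collapse these models to points.

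\subsection{Acyclic Objects}

\begin{proposition}\label{prop:amalgam}
The pseudofunctor $B$ takes amalgams to pushouts.
\end{proposition}

\begin{proof}
Let $P$ be the pushout of $BG_1\leftarrow BG_0\to BG_2$, and let $P'$ be the fiber of $P\to BG$ over a point $g$. Pull the pushout square back along $P'\to P$. Since $B$ preserves pullbacks, (A3a) shows that $P'$ is the pushout of the sets $V_1\leftarrow V_0\to V_2$ of \cref{thm:BS}.

By (A6), a cocone from this span to $Y$ is a functor to $\Pi Y$ from the free groupoid on the corresponding graph. The graph is a tree, so this groupoid is equivalent to a point. Hence $[1,Y]\to[P',Y]$ is bijective for all $Y$, and $P'$ is contractible. Now apply (A4).
\end{proof}

For a loop object $L$, call a map $f$ an \emph{$L$-equivalence} if $L^f$ is an equivalence. For fixed $L$ this is a bounded condition. It satisfies two-out-of-three, and it is stable under pushout by \cref{lem:basic}.

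\begin{definition}
An object $A$ is \emph{acyclic} if it has a point and $A\to1$ is an $L$-equivalence for every loop object $L$.
\end{definition}

\begin{lemma}\label{lem:acyclic}
If $A$ is acyclic, then $\K(1,Y)\to\K(A,Y)$ is fully faithful for every $Y$.
\end{lemma}

\begin{proof}
Since $A$ has a point, the functor is injective on components. By \cref{lem:basic}(1), the automorphism group of the constant map at $y$ is $[A,\Omega_yY]\cong[1,\Omega_yY]$, which is the automorphism group of $y$.
\end{proof}

Choose two non-commuting elements of the commutator subgroup of $\F$. They define an injective homomorphism $u\colon\F\to\F$. Let $C$ be the colimit of $\F\xrightarrow{u}\F\xrightarrow{u}\cdots$. It is a non-trivial group.

\begin{lemma}\label{lem:C}
The object $BC$ is acyclic.
\end{lemma}

\begin{proof}
Let $L$ be a loop object. The description of $[U,L]$ in the previous proof makes $L$ a group object in $\Ho\,\K$. Since $\Pi$ preserves products, the Eckmann--Hilton argument shows that the automorphism groups of $\Pi L$ are abelian.

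Put $W=B\F$. The group $\F$ is the amalgam of $1\leftarrow3\to1$. So by \cref{prop:amalgam}, $[W,L]$ is the set of isomorphism classes of functors $\F\to\Pi L$. Every such functor becomes constant after composition with $u$. Hence $Bu$ and the constant map $W\to1\to W$ induce the same endomorphism of $[W,L]$.

Apply this to the loop objects $L^U$ and use $[W,L^U]\cong[U,L^W]$. We find that $L^{Bu}$ is isomorphic to the composite $ce$, where $e\colon L^W\to L$ is evaluation at the base point and $c\colon L\to L^W$ is the inclusion of the constant maps. Since $ec\cong\mathrm{id}$, the limit of the tower
\[\K(W,L)\leftarrow\K(W,L)\leftarrow\cdots\]
induced by $Bu$ is equivalent to $\K(1,L)$ by evaluation.

The telescope square of $C$ is an amalgam. By \cref{prop:amalgam} and \cref{lem:fam}, $[BC,L]$ is therefore the set of components of this limit. So evaluation $[BC,L]\to[1,L]$ is bijective. Applying this to all $L^U$ gives $L^{BC}\simeq L$.
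\end{proof}

\subsection{The Kan--Thurston Construction}
Let $\P$ be the poset of non-empty finite subsets of $\Q\sqcup\{\infty\}$. A \emph{complex} is a presheaf $Z$ on $\P$, and an element of $Z(\sigma)$ is a \emph{cell} of dimension $|\sigma|-1$. We also write $\sigma$ for the representable presheaf, and $\partial\sigma$ for the subcomplex of its proper faces. For $v\in\sigma$ and $|\sigma|\geq2$, the \emph{horn} $\Lambda^\sigma_v$ consists of all faces except $\sigma$ and $\sigma\setminus\{v\}$.

Since $\P$ is a poset, every map out of a subcomplex of $\sigma$ is injective. We call a map \emph{locally injective} if its domain is a disjoint union of complexes on each of which it is injective.

A strict functor $T$ from $\P$ to groupoids extends to complexes by strict colimits. We will impose the following condition:
\begin{equation}\label{eq:T}
T\partial\sigma\to T\sigma\text{ is faithful and injective on objects, for all }\sigma.\tag{$*$}
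\end{equation}

\begin{lemma}\label{lem:T}
Suppose that $T$ is defined and satisfies \eqref{eq:T} on a downward closed subset of $\P$, and consider complexes with cells in this subset. Then $T$ takes injections to functors that are faithful and injective on objects. Consequently, it takes telescope squares, and pushouts of injections along locally injective maps, to amalgams.
\end{lemma}

\begin{proof}
Injectivity on objects is preserved by cell attachments. We prove faithfulness for inclusions between complexes of dimension at most $n$ by induction on $n$. The general case then follows by passing to the union of the skeleta.

Let $Z$ have dimension at most $n$, with $(n-1)$-skeleton $Z'$. The attaching functors of the $n$-cells are faithful by induction, so $TZ'\to TZ$ is faithful by \cref{thm:BS}. For $\sigma$ of dimension at most $n$, any map $\partial\sigma\to Z$ factors through $Z'$. Using the induction hypothesis again, it induces a faithful functor. Hence attaching such cells to $Z$ gives an amalgam, and so a faithful functor out of $TZ$. Every inclusion in dimension at most $n$ is a finite composite of such attachments.
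\end{proof}

\begin{proposition}\label{prop:T}
There is a functor $T$ on $\P$ that satisfies \eqref{eq:T} and for which every $BT\sigma$ is acyclic.
\end{proposition}

\begin{proof}
Let $T\{\infty\}$ be a point, and fix an element $t\neq1$ of $C$. For $\sigma\subseteq\Q$, put $\sigma^+=\sigma\cup\{\infty\}$ and $\Lambda_\sigma=\Lambda^{\sigma^+}_\infty$. We define $T\sigma$ and $T\sigma^+$ by recursion on $|\sigma|$. All groupoids will be countable, so the recursion takes place in a set.

\emph{Construction:} The groupoids $H=T\partial\sigma$ and $A=T\Lambda_\sigma$ are already defined, and $H$ is a subgroupoid of $A$ by \cref{lem:T}. Put $T\sigma=A$. Then $T\partial\sigma^+$ is the double $A\sqcup_HA$. Define
\[d\colon A\sqcup_HA\to D=A\sqcup_H(H\times C)\]
as follows. On the first copy of $A$ it is the inclusion. On the second copy it sends $a\colon x\to y$ to $t_yat_x^{-1}$, where $t_x=(\mathrm{id}_x,t)$ if $x$ is an object of $H$, and $t_x=\mathrm{id}_x$ otherwise. The two definitions agree on $H$.

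The functor $d$ is faithful. This is clear on components that do not meet $H$, and on the arrows of $H$. Any other arrow between objects of $H$ is an alternating composite of arrows from the two copies of $A\setminus H$. In its image, consecutive letters are separated by $t^{\pm1}$, so the image is not an identity by \cref{thm:BS}(3). Let $T\sigma^+$ be the mapping cylinder of $d$. It is equivalent to $D$, and \eqref{eq:T} holds.

\emph{Acyclicity:} All these groupoids are non-empty. Fix a loop object $L$. We show by induction on $|\sigma|$ that $BT\sigma\to1$ and $BT\sigma^+\to1$ are $L$-equivalences.

The complex $\Lambda_\sigma$ is built from $\{\infty\}$ by attaching $\tau^+$ along $\Lambda_\tau$ for the non-empty proper subsets $\tau\subset\sigma$, in order of size. Since $T\Lambda_\tau=T\tau$, each $BT\Lambda_\tau\to BT\tau^+$ is an $L$-equivalence by induction. By \cref{lem:T} and \cref{prop:amalgam}, each attachment induces an $L$-equivalence. So $BA\to1$ is an $L$-equivalence.

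Next, $BH\to BH\times BC$ is an $L$-equivalence, by \cref{lem:C} applied to the loop object $L^{BH}$. The map $BA\to BD$ is a pushout of it by \cref{prop:amalgam}. Hence $BD\to1$ is an $L$-equivalence as well.
\end{proof}

We fix this $T$ and now collapse the cells. Let $Z$ be a complex, let $|Z|$ be its set of cells, and let $z\in Z(\sigma_z)$ range over $|Z|$. Define $RZ$ as the pushout of
\[|Z|\longleftarrow B\Big(\coprod_{z}T\sigma_z\Big)\longrightarrow BTZ,\]
and let $q\colon BTZ\to RZ$ be the resulting map. Although this pushout is only weakly universal, the next lemma gives $RZ$ a genuine universal property.

\begin{lemma}\label{lem:R}
The functor $q^*\colon\K(RZ,Y)\to\K(BTZ,Y)$ is fully faithful. Its essential image consists of the maps that are null on $BT\sigma_z$ for every cell $z$.
\end{lemma}

\begin{proof}
By \cref{lem:fam} and \cref{lem:acyclic}, the left leg of the span induces a fully faithful functor on maps into $Y$. So the groupoid of cocones is equivalent to the stated full subgroupoid. Hence $q^*$ is full and has the stated essential image. In particular, it is injective on components for every $Y$.

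For faithfulness, let $Y'$ be the pullback of the diagonal of $Y$ along itself. Then $[X,Y']$ is the set of isomorphism classes of pairs $(g,\theta)$, where $g\colon X\to Y$ and $\theta$ is an automorphism of $g$. Suppose that $X=RZ$ and that $\theta q$ is the identity. Then $(g,\theta)$ and $(g,\mathrm{id})$ have the same image in $[BTZ,Y']$. So they are isomorphic, which means that $\theta=\mathrm{id}$.
\end{proof}

Maps of complexes send cells to cells, so these full subgroupoids are preserved by restriction. By the Yoneda lemma, $R$ is therefore a pseudofunctor and $q$ is pseudonatural.

An \emph{expansion} is a sequential composite of pushouts of disjoint unions of horn inclusions.

\begin{proposition}\label{prop:R}
\leavevmode
\begin{enumerate}
\item We have $R\emptyset\simeq0$ and $R\sigma\simeq1$. The object $R(\coprod_{i\in I}Z_i)$ is a family over $I$ with members $RZ_i$.
\item $R$ takes telescope squares, and pushouts of injections along locally injective maps, to pushouts.
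\item Every point of $RZ$ is isomorphic to one that comes from $R\sigma_z$ for some cell $z$.
\item $R$ inverts expansions.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The first two claims follow from \cref{lem:R} and \cref{lem:acyclic}. The last holds because $B$ and pushouts are computed memberwise.

(2) The pseudofunctor $BT$ takes these squares to pushouts. Every cell of the final vertex comes from one of the two middle vertices. So a map is null on all cells if and only if both of its restrictions are. By \cref{lem:R}, the comparison functor for $R$ is therefore a pullback of the comparison functor for $BT$, and so it is smothering.

(3) Apply \cref{lem:points}(2). Every object of $TZ$ comes from some $T\sigma_z$, and every $T\sigma_z$ is non-empty.

(4) The horn $\Lambda^\sigma_v$ is obtained from the vertex $v$ by finitely many pushouts of smaller horn inclusions. By (1), (2) and induction on $|\sigma|$, $R$ inverts horn inclusions. It inverts their disjoint unions by \cref{lem:points}(3), and the pushouts of these by (2).

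Finally, suppose that $R$ inverts each map in a sequence of injections $Z_0\to Z_1\to\cdots$ with union $Z$. By the telescope square, $[RZ,Y]$ is the set of components of the limit of the groupoids $\K(RZ_n,Y)$. This is $[RZ_0,Y]$, so $R$ inverts $Z_0\to Z$.
\end{proof}

\subsection{From Complexes to Simplicial Sets}
For a simplicial set $X$, define a complex $NX$ by $NX(\sigma)=X_{|\sigma|-1}$ for $\sigma\subseteq\Q$, and $NX(\sigma)=\emptyset$ if $\infty\in\sigma$. The faces are determined by the order of $\Q$. The functor $N$ preserves colimits and injections.

\begin{lemma}\label{lem:N}
For $n\geq1$, the inclusion $N\Lambda^n_k\to N\Delta^n$ is an expansion. The complex $N\Delta^0$ is an expansion of a vertex.
\end{lemma}

\begin{proof}
A cell of $N\Delta^n$ is the graph $c$ of a weakly increasing function from a non-empty finite subset of $\Q$ to $[n]$. It lies outside $N\Lambda^n_k$ exactly when it takes every value other than $k$. Write such a cell as $c'\sqcup c''$, where $c''$ is the part with value $k$. For fixed $c'$, the possible $c''$ correspond to the finite subsets of a non-empty open interval of $\Q$. Choose a number $m(c')$ in this interval.

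Pair each cell $c$ not containing $(m(c'),k)$ with $\hat c=c\cup\{(m(c'),k)\}$, and give the pair the weight $2|c'|+|c''|$. These pairs partition the cells outside $N\Lambda^n_k$. Consider a codimension one face of $\hat c$ other than $c$. If it omits an element of $c''$, it belongs to a pair of smaller weight. If it omits an element of $c'$, it lies in $N\Lambda^n_k$ or belongs to a pair of weight at most $2(|c'|-1)+|c''|+1$. So we can attach the cells $\hat c$ along horns, in order of weight.

For $N\Delta^0$, start from the vertex $\{0\}$ and attach $\sigma\cup\{0\}$ for the sets $\sigma$ not containing $0$, in order of size.
\end{proof}

\begin{theorem}\label{thm:F}
The pseudofunctor $F=RN$ from simplicial sets to $\K$ has the following properties.
\begin{enumerate}
\item It inverts weak equivalences.
\item We have $F\emptyset\simeq0$ and $F\Delta^0\simeq1$. The object $F(\coprod_{i\in I}X_i)$ is a family over $I$ with members $FX_i$.
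\item It takes strictly commutative homotopy pushout squares to pushouts.
\item Every point of $FX$ is isomorphic to one that comes from a vertex of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
A trivial cofibration is a retract of a sequential composite of pushouts of disjoint unions of horn inclusions. By \cref{lem:N}, $N$ takes each step to an expansion. So $F$ inverts trivial cofibrations, by \cref{prop:R}(4) and the last paragraph of its proof. Ken Brown's lemma now gives (1).

Part (2) follows from \cref{prop:R} and \cref{lem:N}. For (3), use (1) to replace the square by a pushout of two injections, and apply \cref{prop:R}(2). For (4), note that every cell of $NX$ comes from some $N\Delta^n$, and that $F\Delta^n$ is contractible.
\end{proof}

We extend $F$ to homotopies. The vertex inclusions $X\to X\times\Delta^k$ are sections of the projection, which $F$ inverts. So between the images of any two of them there is a unique track compatible with the projection.

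For $k=1$ this assigns a track to every homotopy. The case $k=2$ shows that we obtain a functor
\[F\colon\Pi(Y^X)\to\K(FX,FY).\]
By uniqueness, it is compatible with composition on both sides. Hence we have a pseudofunctor $F\colon\Kan(\M)\to\K$.

\section{The Classification of Models}\label{sec:class}
In this section we prove that $F$ is a biequivalence. We first use descent to compare fibers and paths. We then use Whitehead's principle to compare function spaces and objects.

\subsection{Realization Preserves Pullbacks}

\begin{proposition}\label{prop:pb}
The pseudofunctor $F$ takes strictly commutative homotopy pullback squares to pullbacks.
\end{proposition}

\begin{proof}
Let $E\to X$ be a Kan fibration, and write $E_Z$ for its pullback along a map $Z\to X$. Call $Z$ \emph{good} if, for every vertex $z$ of $Z$, $F$ takes the square from $E_z\to\Delta^0$ to $E_Z\to Z$ to a pullback. We make three observations.

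First, let $Z\to Z'$ be a map over $X$ between good objects. Then $F$ takes the square from $E_Z\to Z$ to $E_{Z'}\to Z'$ to a pullback, by \cref{lem:points}(4) and \cref{thm:F}(4).

Second, a simplex is good, because the inclusion of a vertex and of the fiber over it are weak equivalences. A disjoint union of good objects is good by \cref{thm:F}(2).

Third, let $Z$ be the final vertex of a pushout along an injection, or of a telescope square, whose other vertices $Z_0,Z_1,Z_2$ are good. Pulling back $E$ gives a square of the same kind. So $F$ produces a commutative cube whose top and bottom faces are pushouts. The two vertical faces containing $FE_{Z_0}$ are pullbacks by the first observation, and so the other two are pullbacks by (A3b). Every vertex of $Z$ comes from $Z_1$ or $Z_2$, so $Z$ is good by pasting.

Now consider the set of all simplicial subsets of $X$ and of the simplices $\Delta^m\to X$. Attaching cells and using induction on $n$, all those of dimension at most $n$ are good. The telescope square of the skeleta shows that $X$ is good.

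Since the fibration was arbitrary, every $Z\to X$ is good. By the first observation, $F$ preserves strict pullbacks along Kan fibrations. Every homotopy pullback square is weakly equivalent to one of these.
\end{proof}

\begin{proposition}\label{prop:pi}
For every Kan complex $Y$, the functor $\Pi Y\to\K(1,FY)$ is an equivalence.
\end{proposition}

\begin{proof}
It is essentially surjective by \cref{thm:F}(4). Let $P_y\to Y$ be the fibration of paths starting at a vertex $y$, and let $P_{y,y'}$ be its fiber over $y'$. Since $FP_y$ is contractible, \cref{prop:pb} identifies $[1,FP_{y,y'}]$ with the set of tracks from $Fy$ to $Fy'$.

This identification sends a vertex $\gamma$ of $P_{y,y'}$ to the track $F\gamma$, because the constant path is joined to $\gamma$ by an edge of $P_y$ lying over $\gamma$. So on arrows our functor is the map $\pi_0P_{y,y'}\to[1,FP_{y,y'}]$, which is surjective by \cref{thm:F}(4).

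Thus the functor is smothering, and hence bijective on components, for every Kan complex. Applying this to $P_{y,y'}$ shows that it is faithful.
\end{proof}

\subsection{Realization is a Biequivalence}
By \cref{prop:pb}, $F$ preserves products. So for a Kan complex $Y$, evaluation induces maps
\[c_Z\colon F(Y^Z)\to(FY)^{FZ},\]
pseudonatural in the simplicial set $Z$. On points, and under the equivalence of \cref{prop:pi}, $c_Z$ is the functor $F\colon\Pi(Y^Z)\to\K(FZ,FY)$.

\begin{proposition}\label{prop:ff}
Let $Y$ be a Kan complex. The map $c_Z$, and hence the functor $\Pi(Y^Z)\to\K(FZ,FY)$, is an equivalence for every finite $Z$. If (A7) holds, this is true for every $Z$.
\end{proposition}

\begin{proof}
Fix $Y$. The map $c_Z$ is an equivalence when $Z$ is empty or a simplex. Both $F(Y^{(-)})$ and $(FY)^{F(-)}$ take homotopy pushout squares to pullbacks, by \cref{prop:pb}, \cref{thm:F}(3) and \cref{lem:basic}(4). So if $c$ is an equivalence on the span of such a square, it is an equivalence on the final vertex. The finite case follows by induction on the dimension and on the number of cells.

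Now assume (A7). The objects $S_n=F\partial\Delta^n$ form a family of spheres, since $\partial\Delta^{n+1}$ is the union of two contractible subcomplexes that meet in $\partial\Delta^n$. We claim that a map $g$ is an equivalence if $\K(FW,g)$ is an equivalence for every finite $W$. Indeed, if $A$ is a fiber of $g$, then $[FW,A]$ has exactly one element by \cref{lem:basic}(1). So $A$ has a point and every map $S_n\to A$ is null. The claim follows from (A7) and (A4).

Let $Z=\coprod_iZ_i$, where every $c_{Z_i}$ is an equivalence, and let $W$ be finite. Apply the finite case to the Kan complexes $Y^Z$ and $Y^{Z_i}$, and use that $\Pi$ preserves products of Kan complexes. This gives
\[\K(FW,F(Y^Z))\simeq\prod_i\K(FW,F(Y^{Z_i})).\]
By \cref{lem:fam} we also have
\[\K(FW,(FY)^{FZ})\simeq\prod_i\K(FW,(FY)^{FZ_i}).\]
These equivalences are compatible with $c$, so $c_Z$ is an equivalence by the claim. For general $Z$, induction on the dimension handles the skeleta, and their telescope square handles $Z$.
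\end{proof}

\begin{proposition}\label{prop:es}
If (A7) holds, then every object $Y$ of $\K$ is equivalent to $FX$ for a Kan complex $X$.
\end{proposition}

\begin{proof}
Let $\kappa$ be an infinite set at least as large as the sets of arrows of $\Pi Y$ and of $\coprod_n\K(S_n,Y)$. We construct Kan complexes $\emptyset=X_0\subseteq X_1\subseteq\cdots$ of size at most $\kappa$, together with maps $f_k\colon FX_k\to Y$ that extend one another up to specified tracks.

Given $f_k$, consider all triples $(a,y,\alpha)$, where $a\colon\partial\Delta^n\to X_k$ is a map, $y$ is an object of $\Pi Y$, and $\alpha$ is a track from $f_k\circ Fa$ to the constant map at $y$. There are at most $\kappa$ of them. Attach an $n$-simplex along $a$ for each triple. The pairs $(y,\alpha)$ define a cocone, so $f_k$ extends by \cref{thm:F}(3). Let $X_{k+1}$ be a Kan replacement of the result, of size at most $\kappa$, and extend again by \cref{thm:F}(1).

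We may take all simplices from the set $\kappa\times\N$. The possible pairs $(X_k,f_k)$ then form a set, so dependent choice in $\M$ produces the sequence. Let $X$ be the union. Its telescope square gives a map $f\colon FX\to Y$ that extends the $f_k$ compatibly.

A map from $S_n$ to the fiber of $f$ over $y$ corresponds to a cone $(s,\alpha)$, where $s\colon S_n\to FX$ and $\alpha$ is a track from $fs$ to the constant map at $y$. By \cref{prop:ff} we may assume that $s=Fa$, and $a$ factors through some $X_k$. The simplex attached for $(a,y,\alpha)$ shows that this cone is isomorphic to the restriction of a cone with vertex $F\Delta^n\simeq1$. So the map is null. By (A7) all fibers of $f$ are contractible, and by (A4) $f$ is an equivalence.
\end{proof}

Combining \cref{prop:ff} and \cref{prop:es} gives the main theorem.

\begin{theorem}\label{thm:main}
Let $\K$ be a model of spaces and $\M$ its category of discrete objects. Then $F\colon\Kan(\M)\to\K$ is a biequivalence. In particular, two models of spaces are biequivalent if and only if their categories of discrete objects are equivalent.
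\end{theorem}

\begin{remark}
The finite case of \cref{prop:ff} does not use (A7). So (A1)--(A6) already force the maps and tracks between spheres in $\K$ to be those computed by simplicial sets in $\M$.
\end{remark}

\section{Standard and Non-Standard Models}\label{sec:appl}
In this section we return to the questions of the introduction. \cref{conv} is no longer in force.

\subsection{Completeness, Categoricity and Ultra Products}
The definition of $\Kan(\M)$ translates sentences about track categories into sentences about sets. \cref{prop:sound}, \cref{thm:main} and G\"odel's completeness theorem give the following.

\begin{corollary}\label{cor:complete}
A first-order sentence about track categories that is invariant under biequivalence follows from (A1)--(A7) if and only if its translation is provable in ETCS.
\end{corollary}

\begin{corollary}\label{cor:categorical}
A model of spaces that is locally small and has small coproducts is biequivalent to $\Kan(\set)$.
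\end{corollary}

\begin{proof}
By (A6), the functor $X\mapsto\pi_0\Pi X$ is left adjoint to the inclusion $\M\to\Ho\,\K$. So $\M$ is a locally small model of ETCS with small coproducts, and hence it is equivalent to $\set$ \cite{Law64}. Now apply \cref{thm:main}.
\end{proof}

\begin{example}\label{ex:ultra}
Let $\Phi$ be an ultrafilter. The mapping complexes of the ultra product $\prod_\Phi\Kan$ of \cite{Ras21} are ultra products of Kan complexes. So its homotopy $2$-category is equivalent to the ultrapower of $\Kan(\set)$. By {\L}o\'s's theorem this is a model of spaces, with category of discrete objects $\prod_\Phi\set$.

It is generated by the final object in the sense of (A4): equivalences are detected on the fibers over points. However, mapping out of the final object need not detect equivalences. Let $\Phi$ be a non-principal ultrafilter on the natural numbers. The sequence of spheres $(S^n)_n$ is not contractible, but the $k$-th homotopy group of its complex of points is $\prod_\Phi\pi_k(S^n)=0$ for every $k$.

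More generally, the spheres of standard dimension detect contractibility in a model of spaces if and only if its natural numbers are standard. One direction is (A7). For the other, take a sphere of non-standard dimension and use \cref{prop:ff}.
\end{example}

\subsection{The Homotopy Category}
We finish by showing that the realization can be defined without mentioning tracks. Homotopy classes of maps between classifying spaces only give homomorphisms up to conjugation. We remove this ambiguity by marking a subgroup with trivial centralizer.

\begin{theorem}\label{thm:bare}
There is a first-order sentence in the language of categories whose models are exactly the categories equivalent to $\Ho\,\Kan(\M)$ for some model $\M$ of ETCS.
\end{theorem}

\begin{proof}
Let $\H=\Ho\,\Kan(\M)$. We define the functor $F$ of the model $\Kan(\M)$ inside $\H$, by formulas with parameters that do not depend on $\M$.

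\emph{Sets:} An object $X$ is discrete if and only if $[1,X]\to[U,X]$ is bijective for every $U$ with exactly one point. So $\M$ is definable in $\H$.

\emph{Groups:} Let $W_k$ be the classifying space of the free product of $\F$ with $k$ new generators. As parameters we take $S^1,S^2,W_0,W_1,W_2$ and the following maps:
\begin{itemize}
\item the inclusions of $W_0$;
\item the three maps $W_1\to W_2$ under $W_0$ that send the new generator to $x_1$, $x_2$ and $x_1x_2$;
\item the two retractions $W_1\to W_0$ that send it to the generators of $\F$;
\item the map $S^1\to W_1$ that represents it.
\end{itemize}
An object $V$ is a $1$-type if and only if $[U,V]\to[U\times S^2,V]$ is bijective for all $U$. Call a map $e\colon W_0\to V$ to a $1$-type a \emph{marking} if its only extension to $W_0\times S^1$ is the composite of $e$ with the projection. This says that the image of $\F$ in the fundamental group has trivial centralizer.

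For a marking, the extensions of $e$ to $W_1$ in $\H$ correspond bijectively to the elements of the fundamental group. The parameters define the product of two elements, the images of the generators of $\F$, and the free loop underlying an element.

\emph{Objects:} Let $X$ be a Kan complex in $\M$, and let $I$ be the set of components of the groupoid $TNX$. Choose an object in each component, with automorphism group $G_i$. Let $P_i\subseteq G_i$ be the normal subgroup generated by the loops in the images of the cells. Put $\hat G_i=G_i*\F$, and note that $\F$ has trivial centralizer in it.

A \emph{presentation} of an object $Z$ by $X$ consists of these choices, a $1$-type $V$, and maps $v\colon(\coprod_i\hat G_i)\times W_1\to V$ and $p\colon V\to Z$, subject to two conditions. We write $v_g$ for the restriction of $v$ to an element $g$.
\begin{enumerate}
\item For $g\in\hat G_i$, the map $v_g$ extends a marking $e_i$ that depends only on $i$. Each component of $V$ receives exactly one $e_i$. The assignment $g\mapsto v_g$ is an isomorphism under $\F$ from $\hat G_i$ to the fundamental group at $e_i$.
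\item For every $Y$, the map $p^*\colon[Z,Y]\to[V,Y]$ is injective. Its image consists of the maps that are null on the loop underlying $v_g$, for all $i$ and all $g\in P_i\cup\F$.
\end{enumerate}
Both conditions are first-order, and the first identifies $V$ with $\coprod_iB\hat G_i$.

We claim that the composite $\coprod_iB\hat G_i\to\coprod_iBG_i\simeq BTNX\to FX$ satisfies the second condition. We have $B\hat G_i\simeq BG_i\vee B\F$, so a map that kills $\F$ factors uniquely through the retraction onto $BG_i$. By obstruction theory, a map out of an acyclic space is null if and only if it is trivial on the fundamental group. So a map out of $BTNX$ kills all $P_i$ if and only if it is null on every cell. The claim now follows from \cref{lem:R}. Hence presentations exist, and each one determines an isomorphism $Z\cong FX$.

\emph{Maps:} Suppose that $Z$ and $Z'$ are presented by $X$ and $X'$, and let $f\colon X\to X'$ be a simplicial map. Say that $h\colon Z\to Z'$ \emph{corresponds} to $f$ if the following holds. There are homomorphisms $\varphi_i\colon G_i\to G'_{f(i)}$ representing $TNf$ and a map $w\colon V\to V'$ such that
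\[hp=p'w\qquad\text{and}\qquad wv_g=v'_{(\varphi_i*\mathrm{id})(g)}\quad\text{for all }i\text{ and all }g\in\hat G_i.\]
The second equation determines $w$, and then the first determines $h$. So $h$ corresponds to $f$ exactly when it is identified with $Ff$.

\emph{The sentence:} Consider the category whose objects are presentations and whose morphisms are pairs $([f],h)$, with $h$ corresponding to $f$. By \cref{thm:main}, its projections to $\Ho\,\Kan(\M)$ and to $\H$ are equivalences.

Our sentence says that the discrete objects satisfy ETCS and that, for some choice of parameters, the formulas above define a category for which both projections are equivalences. All these formulas are invariant under equivalence of categories, so the sentence holds in every category equivalent to $\H$. Conversely, any model of the sentence is equivalent to the homotopy category of Kan complexes in its discrete objects.
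\end{proof}

\section{Future Directions}\label{sec:future}
Our classification concerns well-pointed models with choice. We close with three questions about what lies beyond it.

{\bf General Filter Products:} A filter product over the Fr\'echet filter is not well-pointed. Is there a version of \cref{thm:main} in which $\M$ is any topos with a natural number object and choice? Filter quotients by ultrafilters may reduce this to the case treated here.

{\bf Sheaves:} The Kan--Thurston construction is explicit, but our arguments about families use choice. Is there a Giraud theorem that recognizes the homotopy $2$-category of hypercomplete sheaves on an ordinary site, without assuming an underlying $(\infty,1)$-category?

{\bf Axioms for the Homotopy Category:} The sentence of \cref{thm:bare} encodes a construction. It would be desirable to replace it by familiar properties of the homotopy category, comparable to (A1)--(A7).

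\end{document}
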